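\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newcommand{\topic}[1]{\medskip\noindent{\bf #1}:}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\CP}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\KCP}{\mathsf{kC}}
\newcommand{\KC}{\mathsf{kCL}}
\newcommand{\MST}{\mathsf{MST}}
\newcommand{\PM}{\mathsf{PM}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\KNN}{\mathsf{k}\ell\mathsf{NN}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Approximation Schemes for\\ Combinatorial Optimization Problems over Stochastic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

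\begin{abstract}
We consider independent random nodes in a finite metric space, whose locations or whose existence are uncertain. Huang and Li gave fully polynomial randomized approximation schemes (FPRAS) for the expected values of closest pair, diameter, $k$-clustering, minimum spanning tree, minimum perfect matching, minimum cycle cover and related quantities. Their proofs use several different methods. The longest, for perfect matching, builds a high-probability core and discards the unlikely realizations by a two-level charging argument. We derive all of their schemes from one importance sampling lemma, with a few lines for each problem. For perfect matching, it suffices to count the clusters that hold an odd number of nodes and to integrate this count over all scales.
\end{abstract}

\section{Introduction}

\topic{Background}
Geometric data often come as probability distributions, for example when positions are measured with noise or sensors may fail. The cost of an optimal tree, matching or clustering is then a random variable, and we would like to know its mean. Plain sampling does not give a good relative error, because the mean may be dominated by realizations of exponentially small probability. Huang and Li~\cite{HL} overcame this obstacle for a long list of problems. This paper gives a short common proof of their results.

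\topic{Stochastic Geometry Models}
The input is a metric space $(\calP,\dist)$ with $m$ {\em points}, and $n$ {\em nodes} $1,\ldots,n$. Each node $v$ independently takes a value $X_v\in\calP\cup\{\bot\}$, where $\bot$ means that $v$ is absent. The distances and the probabilities $p_{vs}=\Pr[X_v=s]$ are rationals given in binary.
\begin{enumerate}
\item (Locational Uncertainty Model) Every node is present, and its distribution on $\calP$ is arbitrary.
\item (Existential Uncertainty Model) Every node has one possible point, and is either there or absent.
\end{enumerate}
A {\em realization} is a value $x$ of $X=(X_1,\ldots,X_n)$. We write $N$ for the number of present nodes, $N_A$ for the number of nodes in a set $A\subseteq\calP$, and $p_v(A)=\sum_{s\in A}p_{vs}$. The indicator of an event is $I(\cdot)$.

\topic{Problem Formulation}
Given an objective $f\ge0$ defined on realizations, we want an FPRAS for $\E[f]$. This is an algorithm that returns a value in $(1\pm\e)\E[f]$ with probability at least $3/4$, in time polynomial in the input size and $1/\e$. Each objective is defined in its own section, and is evaluated on the present nodes. It is zero when there are too few nodes for its definition to make sense. All the objectives can be computed in polynomial time on a given realization by classical algorithms.

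\subsection{Our Contributions}

The main result of~\cite{HL} is the following theorem, which we prove in full.

\begin{theorem}[Huang and Li]\label{thm:main}
Every entry marked FPRAS in Table~\ref{tab} has an FPRAS, in arbitrary metric spaces and with $k$ and $\ell$ part of the input.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|l|}
\hline
Problem & Quantity & Existential & Locational & What the proof uses\\\hline
Closest pair (\S\ref{sec:warm}) & $\Pr[\CP\le1]$ & FPRAS & FPRAS & number of close pairs\\
Diameter (\S\ref{sec:warm}) & $\Pr[\D\ge1]$ & FPRAS & FPRAS & number of far pairs\\
Closest pair (\S\ref{sec:ecp}) & $\E[\CP]$ & FPRAS & FPRAS & pairs inside clusters\\
$k$th closest pair (\S\ref{sec:ecp}) & $\E[\KCP]$ & FPRAS & -- & pairs inside clusters\\
$k$-clustering (\S\ref{sec:kcl}) & $\E[\KC]$ & FPRAS & -- & occupied clusters\\
Spanning tree (\S\ref{sec:mst}) & $\E[\MST]$ & FPRAS & FPRAS & sum of all distances\\
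Diameter (\S\ref{sec:mst}) & $\E[\D]$ & FPRAS & FPRAS & sum of all distances\\
Perfect matching (\S\ref{sec:pm}) & $\E[\PM]$ & N.A. & FPRAS & odd clusters\\
Cycle cover (\S\ref{sec:cc}) & $\E[\CC]$ & FPRAS & FPRAS & clusters with one node\\
$k$th longest $\ell$-NN (\S\ref{sec:knn}) & $\E[\KNN]$ & FPRAS & -- & nodes in small clusters\\\hline
\end{tabular}
\caption{The approximation schemes of~\cite{HL}. A dash marks a case left open there. The existential spanning tree entry is due to~\cite{KCS1}.}
\label{tab}
\end{table}

Three comments on the table are in order.
\begin{enumerate}
\item Perfect Matching: The whole proof is Lemma~\ref{lm:proxy}, Lemma~\ref{lm:scale} and one paragraph in Section~\ref{sec:pm}. It uses $O(n^2m/\e^2)$ samples, against $O(n^3m^5\e^{-4}\log n)$ in~\cite{HL}. Our samples are more expensive to draw, so we make no comparison of running times.
\item Closest Pair: For $\E[\CP]$ in the locational model we use the FPRAS for the permanent~\cite{JSV}, as~\cite{HL} does. This cannot be avoided, since that entry contains the permanent as a special case (Section~\ref{sec:ecp}). No other entry relies on a counting result from the literature.
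\item Hardness: Huang and Li also list $\Pr[\CP\ge1]$ and $\Pr[\D\le1]$ as inapproximable. For completeness we prove this in Appendix~\ref{app:hard}.
\end{enumerate}

\topic{Our techniques}
We find a {\em proxy} $g$ that is within a polynomial factor of $f$ on every realization and whose mean is easy to compute. We then sample realizations with a bias proportional to $g$, and average the ratio $f/g$. This ratio varies only within a polynomial range, so rare expensive realizations need no separate treatment.

For some problems the proxy is a sum over pairs of nodes. For the others, we cluster the points at each scale $r$, count the obstructions to solving the problem inside the clusters, and integrate over $r$. The clusters are the hierarchical partition family of~\cite{HL}. Huang and Li condition on the exact level at which the solution first crosses between clusters. For matchings this requires the probability that {\em every} cluster holds an even number of nodes, and they report that they could not complete this approach~\cite[end of Section~5]{HL}. A proxy needs only the expected {\em number} of odd clusters, and linearity of expectation gives it at once. This observation replaces their core construction, their structural lemmas on matchings and their charging argument.

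\subsection{Related Work}

Kamousi, Chan and Suri~\cite{KCS1} proved that computing $\E[\MST]$ is \#P-hard, and gave an FPRAS in the existential model. They studied the stochastic closest pair in~\cite{KCS2}. Huang and Li~\cite{HL} proved Theorem~\ref{thm:main} using cores, hierarchical partitions, and a separate nearest neighbor argument for cycle covers. They also gave a second proof for spanning trees, which extends the conditioning argument of~\cite{KCS1}. We know of no later simplification of Theorem~\ref{thm:main}. Besides the clusters, we take from~\cite{HL} the cluster statistics used for closest pairs, $k$-clustering and nearest neighbors, and their evaluation by dynamic programming and permanents.

Our other ingredients also have a history. Lemma~\ref{lm:proxy} is standard importance sampling. It combines the estimator of Karp, Luby and Madras~\cite{KLM} with the reduction from sampling to counting of Jerrum, Valiant and Vazirani~\cite{JVV}. Emek, Korman and Shavitt~\cite{EKS} combine a sum over scales with the method of~\cite{KLM} for graphs with independent edge weights. Chazelle, Rubinfeld and Trevisan~\cite{CRT} estimate the weight of a spanning tree by summing component counts over thresholds. J\"unger and Pulleyblank~\cite{JP} bound matching costs from below using the odd components in Kruskal's algorithm. Csaba, Plick and Shokoufandeh~\cite{CPS} bound the expected matching cost of uniform points on a balanced tree using the parities of subtrees. Our contribution is to choose proxies with which these tools give all of Theorem~\ref{thm:main}.

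\subsection{Preliminaries}

As usual, we allow random choices with given rational probabilities. Fair bits simulate such a choice with exponentially small failure probability.

\begin{definition}
A {\em proxy} for $f$ is a polynomial-time computable function $g$ of the metric and the realization such that
$f/a\le g\le bf$ on every realization, for known $a,b\le\poly(n,m)$.
\end{definition}

\begin{lemma}\label{lm:proxy}
Fix one of the two models, and let $g$ be a proxy for $f$. If $\E[g]$ can be computed in polynomial time, or has an FPRAS, then $\E[f]$ has an FPRAS that uses $O(ab/\e^2)$ samples.
\end{lemma}

\begin{proof}
For a prefix $y=(x_1,\ldots,x_i)$, let $G(y)=\E[g\cdot I(X\text{ begins with }y)]$. Fixing the first $i$ nodes to $y$ gives another instance of the same model, and $G(y)$ is $\prod_{v\le i}p_{vx_v}$ times the mean of $g$ in that instance. So we can compute $G$.

If $\E[g]=0$, then $\E[f]=0$. Otherwise we draw a realization one node at a time, extending the prefix $y$ by $s\in\calP\cup\{\bot\}$ with probability $G(y,s)/\sum_tG(y,t)=G(y,s)/G(y)$. These probabilities telescope, so $x$ is drawn with probability $Q(x)=\Pr[X=x]\,g(x)/\E[g]$. Let $R=f(x)/g(x)$. Since $f=0$ wherever $g=0$,
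\[
\E[g]\cdot\E_Q[R]=\sum_{x:\,g(x)>0}\Pr[X=x]\,f(x)=\E[f].
\]
Since $1/b\le R\le a$, the variance of $R$ is at most $a\,\E_Q[R]\le ab\,\E_Q[R]^2$. By Chebyshev's inequality, the average of $O(ab/\e^2)$ independent copies of $R$ lies in $(1\pm\e)\E_Q[R]$ with probability at least $7/8$. We output this average times $\E[g]$.

If $\E[g]$ only has an FPRAS, we run the same algorithm with fresh estimates of $G$ that are accurate to a factor $e^{\e/n}$. By taking medians, we ensure that with probability $7/8$ none of the polynomially many estimates fails. For the analysis, replace each failed estimate by the true value. The samples are then independent and identically distributed, and the probability of each step is off by a factor at most $e^{2\e/n}$. Hence each $Q(x)$, and so the mean of $R$, is off by a factor at most $e^{2\e}$. The variance bound used only the range of $R$. Thus the output lies in $(1\pm O(\e))\E[f]$ with probability at least $3/4$, and we rescale $\e$.
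\end{proof}

The means of our proxies come from the following routine computations.

\begin{lemma}\label{lm:count}
The following can be computed exactly in polynomial time.
\begin{enumerate}
\item[(a)] In both models, the mean of $\sum_{u<v}w(X_u,X_v)$, summed over present nodes, for any given $w:\calP^2\to\mathbb{Q}$.
\item[(b)] In both models, the distribution of $(N_A,N)$, for any $A\subseteq\calP$.
\item[(c)] In the existential model, the distribution of $\bigl(\sum_{A\in\Gamma}\phi(N_A),\,N\bigr)$, for any partition $\Gamma$ of $\calP$ and any given $\phi:\{0,\ldots,n\}\to\{0,\ldots,n^2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean in (a) is $\sum_{u<v}\sum_{s,t\in\calP}p_{us}p_{vt}w(s,t)$. The pair in (b) is a sum of independent vectors in $\{0,1\}^2$, one for each node, so we convolve their distributions one at a time. In (c), each node can enter only one part $A$. So the pair is the sum of the independent vectors $(\phi(N_A),N_A)$, whose distributions are known from (b), and we convolve again. All partial sums have polynomial range.
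\end{proof}

\section{The Closest Pair Problem}

Let $\CP$ be the smallest distance between two present nodes, and let the diameter $\D$ be the largest. Both are zero if $N<2$.

\subsection{Estimating $\Pr[\CP\le1]$}\label{sec:warm}

We begin with the easiest case, where Lemma~\ref{lm:proxy} reduces to the estimator of~\cite{KLM}. For $f=I(\CP\le1)$, let $g$ be $I(N<2)$ plus the number of pairs of nodes at distance at most $1$. For $f=I(\D\ge1)$, let $g$ be the number of pairs at distance at least $1$. In both cases $f\le g\le n^2f$, and Lemma~\ref{lm:count}(a,b) computes $\E[g]$. Lemma~\ref{lm:proxy} gives the following.

\begin{theorem}
In both models, $\Pr[\CP\le1]$ and $\Pr[\D\ge1]$ have an FPRAS.
\end{theorem}

\subsection{Estimating $\E[\CP]$}\label{sec:ecp}

We now give our general way of building proxies. For $r\ge0$, join two points of $\calP$ if their distance is at most $r$. Let $\Gamma_r$ be the resulting partition of $\calP$ into connected components, which we call {\em clusters}. It does not depend on the realization, and it has two properties.
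\begin{enumerate}
\item[P1.] Points in different clusters are at distance more than $r$.
\item[P2.] Points in the same cluster are at distance at most $mr$, by the triangle inequality along a path.
\end{enumerate}

\begin{definition}
An {\em obstruction count} for $f$ is a number $h_r\in\{0,\ldots,n\}$, computed in polynomial time from the partition $\Gamma_r$ and the realization, such that for every $r\ge0$,
\[
h_r>0\ \Longrightarrow\ f>r,\qquad\qquad h_r=0\ \Longrightarrow\ f\le nmr.
\]
\end{definition}

\begin{lemma}\label{lm:scale}
Fix one of the two models, and let $h_r$ be an obstruction count for $f$. If $\E[h_r]$ can be computed in polynomial time, or has an FPRAS, then $\E[f]$ has an FPRAS that uses $O(n^2m/\e^2)$ samples.
\end{lemma}

\begin{proof}
Let $g=\int_0^\infty h_r\,dr$. The integrand is at most $n$. It vanishes for $r\ge f$, and it is at least $1$ for $r<f/(nm)$. Hence
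\[
f/(nm)\le g\le nf.
\]
Let $0=r_0<\cdots<r_q$ be the distinct distances in $\calP$. The count $h_r$ is constant on each $[r_j,r_{j+1})$. It is also constant on $[r_q,\infty)$, and so it is zero there. Thus $g=\sum_{j<q}(r_{j+1}-r_j)h_{r_j}$ is a nonnegative combination of at most $m^2$ counts, and Lemma~\ref{lm:proxy} applies.
\end{proof}

In every application, the first implication in the definition comes from P1 and the second from P2. When $N$ is too small for $f$ to be defined, we have $f=0$ and we set $h_r=0$, so both implications hold. We describe $h_r$ only for the remaining realizations. Lemma~\ref{lm:count}(b,c) keeps track of $N$ to allow for this convention.

\topic{Existential Uncertainty Model}
We treat directly the $k$th smallest distance $\KCP$ among the pairs of present nodes; $\CP$ is the case $k=1$. Let
\[
h_r=I\Bigl(\,\sum_{A\in\Gamma_r}\binom{N_A}{2}<k\Bigr).
\]
If $h_r=1$, fewer than $k$ pairs share a cluster, so $\KCP>r$. If $h_r=0$, at least $k$ pairs share a cluster, so $\KCP\le mr$. Lemma~\ref{lm:count}(c) computes $\E[h_r]$.

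\topic{Locational Uncertainty Model}
Use the same count with $k=1$, and let $c=|\Gamma_r|$. Then $\E[h_r]$ is the probability that the $n$ nodes land in distinct clusters, which is zero if $c<n$. Otherwise, let $M$ be the $c\times c$ matrix with the $n$ rows $(p_v(A))_{A\in\Gamma_r}$ and $c-n$ rows of ones. Each injection from nodes to clusters extends to $(c-n)!$ permutations, so $\E[h_r]=\per(M)/(c-n)!$. Jerrum, Sinclair and Vigoda~\cite{JSV} give an FPRAS for the permanent of any square matrix with nonnegative entries. Lemma~\ref{lm:scale} now applies in both models.

\begin{theorem}
In both models, $\E[\CP]$ has an FPRAS. In the existential model, so does $\E[\KCP]$.
\end{theorem}

\topic{Remark}
If $\calP$ consists of $n\ge2$ points at mutual distance $1$, then $\E[\CP]=\per\bigl((p_{vs})\bigr)$ in the locational model. After rescaling rows, this is the permanent of an arbitrary nonnegative matrix without zero rows. So any proof of this entry must supply or cite the result of~\cite{JSV}.

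\section{$k$-Clustering}\label{sec:kcl}

The {\em spacing} of a partition of the present nodes is the least distance between nodes in different groups. For $k\ge2$, let $\KC$ be the largest spacing of a partition into $k$ nonempty groups. This is the length of the $(k-1)$th longest edge of a minimum spanning tree~\cite{KT}. Let
\[
h_r=I(\text{at least $k$ clusters of $\Gamma_r$ contain a node}).
\]
If $h_r=1$, merging the occupied clusters into $k$ groups gives a spacing greater than $r$. If $h_r=0$, take any partition into $k$ groups and choose one node from each group. Two of these nodes share a cluster, so the spacing is at most $mr$. Lemma~\ref{lm:count}(c) with $\phi(j)=I(j>0)$ computes $\E[h_r]$, and Lemma~\ref{lm:scale} applies.

\begin{theorem}
In the existential model, $\E[\KC]$ has an FPRAS.
\end{theorem}

\section{Minimum Spanning Trees}\label{sec:mst}

Let $\MST$ be the length of a minimum spanning tree of the present nodes. Here we need no clusters. Let $g$ be the sum of the distances over all pairs of present nodes. A spanning tree contains a path between the two farthest nodes, and it uses each pair at most once. Hence
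\[
\D\le\MST\le g\le n^2\D.
\]
So $g$ is a proxy for both $\MST$ and $\D$. Lemma~\ref{lm:count}(a) computes $\E[g]$, and Lemma~\ref{lm:proxy} applies.

\begin{theorem}
In both models, $\E[\MST]$ and $\E[\D]$ have an FPRAS.
\end{theorem}

\section{Minimum Perfect Matchings}\label{sec:pm}

Consider the locational model with $n$ even, and let $\PM$ be the length of a minimum perfect matching of the nodes. Let
\[
h_r=\#\{A\in\Gamma_r: N_A\text{ is odd}\}.
\]
If $h_r>0$, every perfect matching has an edge leaving an odd cluster, so $\PM>r$. If $h_r=0$, we can pair up the nodes inside each cluster, so $\PM\le nmr$. Independence gives $\E[(-1)^{N_A}]=\prod_v(1-2p_v(A))$, and therefore
\[
\E[h_r]=\frac12\sum_{A\in\Gamma_r}\Bigl(1-\prod_{v=1}^n\bigl(1-2p_v(A)\bigr)\Bigr).
\]
Lemma~\ref{lm:scale} applies.

\begin{theorem}
In the locational model with an even number of nodes, $\E[\PM]$ has an FPRAS.
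\end{theorem}

\section{Minimum Cycle Covers}\label{app:cc}\label{sec:cc}

Let $\CC$ be the least total length of disjoint cycles that cover the present nodes. Each cycle has at least two nodes, and a cycle on two nodes pays for its edge twice. Let
\[
h_r=\#\{A\in\Gamma_r: N_A=1\}.
\]
If $h_r>0$, some node is alone in its cluster and its cycle must leave that cluster, so $\CC>r$. If $h_r=0$, we can put one cycle through the nodes of each occupied cluster. This uses $N$ edges, so $\CC\le nmr$. Lemma~\ref{lm:count}(b) computes $\E[h_r]=\sum_{A\in\Gamma_r}\Pr[N_A=1,\ N\ge2]$, and Lemma~\ref{lm:scale} applies.

\begin{theorem}
In both models, $\E[\CC]$ has an FPRAS.
\end{theorem}

\section{$k$th Longest $\ell$-Nearest Neighbor}\label{sec:knn}

For each present node, take the distance to its $\ell$th nearest other node, and let $\KNN$ be the $k$th largest of these distances. (The parameter $\ell$ is called $m$ in~\cite{HL}.) Call a cluster {\em small} if it contains at most $\ell$ nodes, and let
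\[
h_r=I(\text{at least $k$ nodes lie in small clusters of $\Gamma_r$}).
\]
The $\ell$th nearest neighbor of a node is at distance more than $r$ if its cluster is small, and at distance at most $mr$ otherwise. So $h_r=1$ gives $\KNN>r$, and $h_r=0$ gives $\KNN\le mr$. Lemma~\ref{lm:count}(c) with $\phi(j)=j\cdot I(j\le\ell)$ computes $\E[h_r]$, and Lemma~\ref{lm:scale} applies.

\begin{theorem}
In the existential model, $\E[\KNN]$ has an FPRAS.
\end{theorem}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

All the schemes of Huang and Li follow from sampling in proportion to a crude proxy. The obstruction counts for $\KCP$, $\KC$ and $\KNN$ are also valid in the locational model. So each of the three dashes in Table~\ref{tab} reduces to approximating $\E[h_r]$, which is an occupancy probability for independent balls thrown into bins. We have not treated these cases here. It would also be interesting to know whether $\E[\PM]$ has a deterministic approximation scheme in general metric spaces.

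\appendix

\section{Hardness for Closest Pair and Diameter}\label{app:hard}

We use the reduction from independent sets in~\cite{HL}, with a large weight on each vertex. Huang and Li phrase the conclusion as \#P-hardness of approximation. We state it under the assumption $\mathrm{NP}\ne\mathrm{RP}$, which is what the reduction supports.

\begin{theorem}
Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm approximates $\Pr[\CP\ge1]$ or $\Pr[\D\le1]$ in either model within any constant factor $\rho$, or even within $\rho=2^{\poly(n)}$.
\end{theorem}

\begin{proof}
Take a graph with $\nu$ vertices and independence number $\alpha$. For each vertex $v$, create a node and two points $s_v,t_v$. The node is at $s_v$ with probability $\lambda/(1+\lambda)$. Otherwise it is absent in the existential model, and at $t_v$ in the locational model. Add two nodes that are always present, at two further points. Set $\dist(s_u,s_v)=\delta$ for every edge $uv$, and set all other distances between distinct points to $1$. This is a metric for $\delta=1/2$ and for $\delta=2$.

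Let $S=\{v:X_v=s_v\}$. For $\delta=1/2$, we have $\CP\ge1$ exactly when $S$ is independent. For $\delta=2$, we have $\D\le1$ exactly when $S$ is independent. So the probability in question, multiplied by $(1+\lambda)^\nu$, equals
\[
\sum_{S\text{ independent}}\lambda^{|S|}\ \in\ [\lambda^\alpha,\ 2^\nu\lambda^\alpha].
\]
Choose an integer $\lambda>2^\nu\rho^2$ with polynomially many bits. An estimate within a factor $\rho$ then determines $\alpha$. Computing $\alpha$ is NP-hard, so $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\end{document}
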